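\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the large gap asymptotics for the deformed confluent hypergeometric determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gap probability of the thinned determinantal point process with the confluent hypergeometric kernel. Its large gap asymptotics were obtained by Dai and Zhai through a Riemann--Hilbert analysis. We give a short proof of their theorem, including the constant term and the uniform $O(1/s)$ error bound, which takes place entirely on the real line. It rests on a first order differential equation for one scalar function and on integration by parts.
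\end{abstract}

\tableofcontents

\section{Introduction}

The local eigenvalue statistics of large unitarily invariant random matrices are governed by a few universal kernels. At a regular point of the bulk one finds the sine kernel. Suppose instead that the weight carries a Fisher--Hartwig factor $|x|^{2\alpha}\chi_\beta(x)$, where $\alpha>-\frac12$, $\beta\in i\mathbb{R}$, and $\chi_\beta(x)=e^{\mp\pi i\beta}$ for $\pm x>0$. The scaling limit at the origin is then the confluent hypergeometric kernel \cite{BO,DKV}
\begin{equation}\label{kernel}
K^{(\alpha,\beta)}(x,y)=\frac{1}{2\pi i}\frac{\Gamma(1+\alpha+\beta)\Gamma(1+\alpha-\beta)}{\Gamma(1+2\alpha)^2}\,
\frac{\mathbb{A}(x)\overline{\mathbb{A}(y)}-\mathbb{A}(y)\overline{\mathbb{A}(x)}}{x-y}.
\end{equation}
Here $\mathbb{A}(x)=\chi_\beta(x)^{1/2}|2x|^\alpha e^{-ix}\phi(1+\alpha+\beta,1+2\alpha,2ix)$, and $\phi={}_1F_1$ is Kummer's function. The sine kernel is the case $\alpha=\beta=0$.

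Write $\mathcal{K}^{(\alpha,\beta)}_s$ for the operator with kernel \eqref{kernel} on $L^2(-s,s)$. If each particle of the associated point process is kept independently with probability $\gamma$, the probability that $(-s,s)$ is empty equals $\det(I-\gamma\mathcal{K}^{(\alpha,\beta)}_s)$. For $\gamma=1$, its behavior as $s\to+\infty$ was determined by Deift, Krasovsky and Vasilevska \cite{DKV}, and Xu and Zhao \cite{XZ} expressed it through a coupled Painlev\'e V system.

For $0\le\gamma<1$, the asymptotics in the sine case go back to Basor and Widom \cite{BW} and Budylin and Buslaev \cite{BB}. The general case is the main theorem of Dai and Zhai \cite{DZ}. Their proof passes through a Toeplitz determinant, a vanishing lemma and three steepest descent analyses of Riemann--Hilbert (RH) problems. Xu, Zhao and Zhao \cite{XZZ} extended the result to several discontinuities. Their proof, the most direct one known to us, avoids the Toeplitz determinant. It still requires a model RH problem and its steepest descent analysis both as $s\to0$ and as $s\to+\infty$.

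The purpose of this paper is to prove the theorem of \cite{DZ} without RH problems. We apply $(I-\gamma\mathcal{K}^{(\alpha,\beta)}_s)^{-1}$ to $\mathbb{A}$ and follow the values of the resulting function at the three points $-s,0,s$. These values solve a differential system in $s$. Integrating its oscillatory terms by parts gives the form of the expansion and the uniform error term. The constants can then be identified by a limiting argument at fixed parameters. We need no analysis as $s\to0$, no differentiation of asymptotic formulas and no separate treatment of integer $2\alpha$. Nor do we assume the asymptotics of any determinant, so the sine case is proved along the way.

Several ingredients come from earlier work. The differential equations are derived by the resolvent method of Its, Izergin, Korepin and Slavnov \cite{IIKS} and Tracy and Widom \cite{TW}, which Witte and Forrester \cite{WF} applied in the case $\beta=0$. These equations are a scalar form of the Lax pairs in \cite{JMMS,XZ}. Matching solutions of the linear equation is the classical route to Painlev\'e connection formulas \cite{MT,AK}, and the removal of oscillatory terms is standard in asymptotic integration \cite{HL}. As in \cite{DZ,XZZ}, the constant term is found by integrating an action identity in $\gamma$, an idea taken from \cite{BIP,ILP}. The simplification comes from two observations. First, the bound $0\le\mathcal{K}^{(\alpha,\beta)}_s\le I$ forces the coefficients of the equations to stay bounded, which makes the averaging and the matching rigorous in a few lines. Second, the action identity can be read off from the linear equation at fixed $s$.

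\section{Statement of results}

\subsection{Large gap asymptotics}

Throughout the paper we put
\begin{equation}
F=F(s,\gamma)=\ln\det(I-\gamma\mathcal{K}^{(\alpha,\beta)}_s),\qquad c=-\frac{1}{2\pi}\ln(1-\gamma).
\end{equation}

\begin{theorem}[Dai and Zhai {\cite[Theorem 2.1]{DZ}}]\label{thm:main}
Let $G$ denote the Barnes $G$-function. As $s\to+\infty$,
\begin{equation}\label{main}
\det(I-\gamma\mathcal{K}^{(\alpha,\beta)}_s)=e^{2\alpha\pi c}\big(G(1+ic)G(1-ic)\big)^2(4s)^{2c^2}e^{-4cs}\left[1+O\left(\frac1s\right)\right],
\end{equation}
uniformly for $(\alpha,\beta,\gamma)$ in compact subsets of $(-\frac12,\infty)\times i\mathbb{R}\times[0,1)$.
\end{theorem}

All $O$-terms below are uniform in this sense, except where we say that the parameters are fixed.

\subsection{The related resolvent function and its asymptotics}

For $\Re\mu>-\frac12$ and $x\in\mathbb{R}$, let
\begin{equation}
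E_\mu(x)=e^{-ix}\phi(1+\mu,1+2\Re\mu,2ix),\qquad \kappa(\mu)=\frac{\Gamma(1+2\Re\mu)}{\Gamma(1+\mu)}.
\end{equation}
Complex powers always take their principal values. Set $\lambda=\alpha+\beta$, $E=E_\lambda$ and
\begin{equation}\label{Kw}
K(x,y)=\frac{\Im\big(E(x)\overline{E(y)}\big)}{\pi(x-y)},\qquad
w(x)=\frac{|2x|^{2\alpha}\chi_\beta(x)}{|\kappa(\lambda)|^2}=\big|\kappa(\lambda)(2ix)^{-\bar\lambda}\big|^{-2}.
\end{equation}
The kernel $K$ is real, symmetric and smooth, and $K^{(\alpha,\beta)}(x,y)=\sqrt{w(x)w(y)}\,K(x,y)$. Hence $\mathcal{K}^{(\alpha,\beta)}_s$ is unitarily equivalent to the operator
\[
Kg(x)=\int_{-s}^sK(x,t)g(t)w(t)\,dt\qquad\text{on } L^2\big((-s,s),w\,dx\big).
\]

Our basic object is the solution $Q(x)=Q(x;s,\gamma)$, $x\in\mathbb{R}$, of the equation
\begin{equation}\label{Qdef}
Q=E+\gamma KQ.
\end{equation}
The indices $j,k$ range over $\{-1,0,1\}$ unless otherwise indicated. Define functions of $(s,\gamma)$ by
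\begin{equation}\label{qdef}
q_j=Q(js),\qquad \lambda_{\pm1}=\pm\frac{i\gamma}{2\pi}w(\pm s)|q_{\pm1}|^2,\qquad \lambda_0=\lambda-\lambda_1-\lambda_{-1}.
\end{equation}
The next result takes the place of the Painlev\'e asymptotics in \cite{DZ}.

\begin{theorem}\label{thm:Q}
As $s\to+\infty$, we have
\begin{gather}
\lambda_{\pm1}=\pm ic+O(s^{-1}),\qquad \lambda_0=\lambda+O(s^{-1}),\label{lamasy}\\
\partial_sF=-4c+\frac{2c^2}{s}+O(s^{-2}),\label{Fasy}\\
q_j=E(js)\,e^{m_j}\big(1+O(s^{-1})\big),\label{qasy}
\end{gather}
where $m_0=\pi c$ and $m_{\pm1}=\frac{\pi c}{2}+\ln\Gamma(1\pm ic)\mp ic\ln(4s)$.
\end{theorem}

Section \ref{sec:id} contains the exact identities satisfied by $Q$ and $F$. We analyze them for large $s$ in Section \ref{sec:asy}, which ends with the proof of Theorem \ref{thm:Q}. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{The resolvent kernel and its Lax pair}\label{sec:id}

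A prime denotes the derivative in the space variable. Integrals without limits are over $(-s,s)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2((-s,s),w\,dx)$.

\subsection{Preliminaries}

We use two classical properties of Kummer's function \cite[Chap.~13]{NIST}. The first is
\begin{equation}\label{Eode}
E_\mu'=iE_\mu+\bar\mu\,\frac{\overline{E_\mu}-E_\mu}{x},\qquad E_\mu(0)=1.
\end{equation}
It follows from $z\partial_z\phi(a,b,z)=(z+a-b)\phi(a,b,z)+(b-a)\phi(a-1,b,z)$ and Kummer's transformation, which gives $\overline{E_\mu(x)}=e^{-ix}\phi(\mu,1+2\Re\mu,2ix)$. By uniqueness for \eqref{Eode} on each half-line, $E_\mu$ has no real zeros. The second property is \cite[Eq.~(13.7.2)]{NIST}
\begin{equation}\label{Easy}
E_\mu(x)=\kappa(\mu)\,e^{ix}(2ix)^{-\bar\mu}\big(1+O(|x|^{-1})\big),\qquad x\to\pm\infty,
\end{equation}
locally uniformly in $\mu$.

We also use the fact underlying the existence of the point process: $\mathcal{K}^{(\alpha,\beta)}_s$ is of trace class and $0\le\mathcal{K}^{(\alpha,\beta)}_s\le I$. Indeed, \eqref{kernel} is the kernel of a locally trace class orthogonal projection on $L^2(\mathbb{R})$; see \cite[Proposition~4]{Buf} or \cite[Theorem~1.1]{Gor}. Put $T=I-\gamma K$. This fact, \eqref{Kw} and \eqref{Easy} give
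\begin{equation}\label{norms}
\|T^{-1}\|\le(1-\gamma)^{-1},\qquad \|E\|^2=O(s),\qquad s\ge1.
\end{equation}

Since $Kg$ is defined on all of $\mathbb{R}$, the operator $T$ is also a bijection of $C(\mathbb{R})$, and it commutes with complex conjugation. Thus $Q=T^{-1}E$ is well defined. So is the resolvent kernel $R(\cdot,y)=T^{-1}K(\cdot,y)$, which is real and symmetric and satisfies $T^{-1}=I+\gamma R$. Rescaling $(-s,s)$ to $(-1,1)$ and using $w(su)=s^{2\alpha}w(u)$, we see that $Q$, $R$ and $F$ are smooth in $x,y,\gamma$ and $s>0$. The usual formulas for the derivatives of a Fredholm determinant (see, e.g., \cite{TW}) read
\begin{equation}\label{dF}
\partial_\gamma F=-\int R(x,x)w(x)\,dx,\qquad \partial_sF=-\gamma\sum_{j=\pm1}w(js)R(js,js).
\end{equation}
Differentiating \eqref{Qdef} and applying $T^{-1}$, we also get
\begin{equation}\label{dQ}
\partial_\gamma Q=RQ=KT^{-2}E,\qquad \partial_sQ(x)=\gamma\sum_{j=\pm1}w(js)R(x,js)\,q_j.
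\end{equation}

\begin{lemma}
The function $Q$ has no real zeros, and
\begin{equation}\label{Rform}
R(x,y)=\frac{\Im\big(Q(x)\overline{Q(y)}\big)}{\pi(x-y)},\qquad R(x,x)=\frac{|Q(x)|^2}{\pi}\Im\frac{Q'(x)}{Q(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ act in the variable $x$. Since $Q=E+\gamma RE$,
\[
T\big[(x-y)R(x,y)\big]=(x-y)K(x,y)+\gamma\int(x-t)K(x,t)R(t,y)w(t)\,dt=\frac1\pi\Im\big(E(x)\overline{Q(y)}\big).
\]
Applying $T^{-1}$ gives the first formula. If $Q(y)=0$, then $R(\cdot,y)=0$, so $K(\cdot,y)=0$. By \eqref{Qdef} this forces $E(y)=0$, which is impossible. The second formula is the limit $y\to x$ of the first.
\end{proof}

\subsection{Lax pair}

Introduce the unimodular quantities $\omega(x)=Q(x)/\overline{Q(x)}$ and $\omega_j=\omega(js)$. It turns out that $Q$ solves an equation of the same form as \eqref{Eode}, with three singular points in place of one.

\begin{proposition}
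We have
\begin{align}
\frac{Q'(x)}{Q(x)}&=i+\sum_k\bar\lambda_k\,\frac{\omega_k\bar\omega(x)-1}{x-ks},\label{X}\\
\frac{\partial_sq_j}{q_j}&=ij+\frac1s\sum_{k\ne j}\bar\lambda_k\,(\omega_k\bar\omega_j-1).\label{S}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{Eode}, $xE'=(ix-\bar\lambda)E+\bar\lambda\bar E$. Substituting this into \eqref{Kw} gives
\begin{equation}\label{scale}
(x\partial_x+y\partial_y+1+2\alpha)K(x,y)=\frac{1}{2\pi}\Big(E(x)\overline{E(y)}+\overline{E(x)}E(y)\Big).
\end{equation}
Let $\mathcal{D}=x\partial_x+s\partial_s$, $M=\int Q\bar Ew\,dx$ and $N=\int QEw\,dx$. After rescaling to $(-1,1)$, the operator $K$ has the kernel $s^{1+2\alpha}K(su,sv)$. Applying $s\partial_s$ to \eqref{Qdef} at fixed $u=x/s$, we therefore obtain from \eqref{scale}
\[
T(\mathcal{D}Q)=xE'+\frac{\gamma}{2\pi}(ME+N\bar E).
\]
On the other hand,
\[
T(ixQ)=ixE+i\gamma\int(x-t)K(x,t)Q(t)w(t)\,dt=ixE+\frac{\gamma}{2\pi}(ME-N\bar E).
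\]
Subtract and apply $T^{-1}$. With $P=\bar\lambda+\gamma N/\pi$, the result is
\begin{equation}\label{Euler}
\mathcal{D}Q=(ix-\bar\lambda)Q+P\bar Q.
\end{equation}
Next, \eqref{dQ}, \eqref{Rform} and \eqref{qdef} give
\[
s\partial_sQ=-\sum_{k=\pm1}\frac{ks}{x-ks}\,\bar\lambda_k(\omega_k\bar Q-Q).
\]
As $\frac{ks}{x-ks}=\frac{x}{x-ks}-1$, equation \eqref{Euler} becomes
\[
xQ'=ixQ+x\sum_{k=\pm1}\bar\lambda_k\frac{\omega_k\bar Q-Q}{x-ks}+\Big(P-\sum_{k=\pm1}\bar\lambda_k\omega_k\Big)\bar Q-\bar\lambda_0Q.
\]
Setting $x=0$ shows that the expression in parentheses equals $\bar\lambda_0\omega_0$. This proves \eqref{X}, and also $P=\sum_k\bar\lambda_k\omega_k$. Since $s\partial_sq_j=(\mathcal{D}Q)(js)$ and $\lambda=\sum_k\lambda_k$, equation \eqref{Euler} at $x=js$ is \eqref{S}.
\end{proof}

\subsection{Differential identities}

Put $b_j=\Im\lambda_j$ and
\begin{equation}\label{BV}
B=b_1-b_{-1}=|\lambda_1|+|\lambda_{-1}|,\qquad
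V=2\sum_{j}\sum_{k\ne j}\frac{jb_j}{j-k}\Big(b_k+\Im(\bar\lambda_k\omega_k\bar\omega_j)\Big).
\end{equation}

\begin{proposition}
The derivatives of $F$ with respect to $s$ satisfy
\begin{equation}\label{Fs}
s\partial_sF=-\frac\gamma\pi\langle T^{-1}E,E\rangle,\qquad \partial_s(s\partial_sF)=-2B,\qquad \partial_sF=-2B-\frac Vs.
\end{equation}
In particular, $\partial_s^2F=V/s^2$. Moreover, we have the action identity
\begin{equation}\label{action}
\partial_\gamma(F-s\partial_sF)=2\Re\sum_j\lambda_j\frac{\partial_\gamma q_j}{q_j}.
\end{equation}
\end{proposition}

\begin{proof}
Rescaling to $(-1,1)$ shows that $s\partial_sF=-\gamma\operatorname{tr}(T^{-1}S)$, where $S$ is the operator with kernel \eqref{scale}. The trace equals $(M+\bar M)/2\pi$, and $M=\langle T^{-1}E,E\rangle$ is real. This is the first identity. The second follows from it, because by \eqref{dQ}
\[
\partial_sM=\sum_{j=\pm1}w(js)\,q_j\,\overline{(E+\gamma RE)(js)}=\sum_{j=\pm1}w(js)|q_j|^2.
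\]
For the third, \eqref{dF} and \eqref{Rform} give $\partial_sF=-2\sum_{j=\pm1}jb_j\Im(Q'/Q)(js)$, and we insert \eqref{X}. As $x\to js$, the term with $k=j$ tends to the product of the imaginary numbers $\bar\lambda_j$ and $\omega_j\bar\omega'(js)$. It is real and drops out. The other terms give $-2B-V/s$.

It remains to prove \eqref{action}. By \eqref{dQ} and \eqref{Rform},
\[
\frac{\partial_\gamma q_j}{q_j}=\frac{1}{2\pi i}\int\frac{\bar\omega_j\omega(x)-1}{x-js}\,|Q|^2w\,dx.
\]
Multiply by $\lambda_j$, sum over $j$, and use the complex conjugate of \eqref{X}. In view of \eqref{Rform} and \eqref{dF},
\[
2\Re\sum_j\lambda_j\frac{\partial_\gamma q_j}{q_j}=\frac1\pi\int\Big(1-\Im\frac{Q'}{Q}\Big)|Q|^2w\,dx=\frac{\|Q\|^2}{\pi}+\partial_\gamma F.
\]
Finally, $\partial_\gamma(\gamma T^{-1})=T^{-2}$, so the first identity in \eqref{Fs} gives $\partial_\gamma(s\partial_sF)=-\|Q\|^2/\pi$.
\end{proof}

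\section{Asymptotic analysis as $s\to+\infty$}\label{sec:asy}

\subsection{Boundedness and averaging}

\begin{lemma}\label{lem:bound}
As $s\to+\infty$, we have $\lambda_j=O(1)$.
\end{lemma}

\begin{proof}
Since $|\lambda_j|\le|\lambda|+B$, it suffices to bound $B$, and we have $V=O((1+B)^2)$. By \eqref{norms} and the first identity in \eqref{Fs}, $\partial_sF=O(1)$ for $s\ge1$. The other two identities then provide a uniform constant $C>0$ such that
\[
\int_s^{2s}B(t)\,dt\le Cs,\qquad B(s)\le C+\frac{C(1+B(s))^2}{s},\qquad s\ge1.
\]
Consider the half-line $s>(1+2C)^2$. By the first inequality, $B\le C$ at some point of it. By the second, $B$ never equals $2C$ there. As $B$ is continuous, $B<2C$ on the whole half-line.
\end{proof}

Lemma \ref{lem:bound} and \eqref{S} give $\partial_s\omega_j=(2ij+O(s^{-1}))\omega_j$. For $j=\pm1$ we have $s\partial_s\ln w(js)=2\alpha=2\Re\sum_{k\ne j}\bar\lambda_k$, so \eqref{qdef} and \eqref{S} also give
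\begin{equation}\label{dlam}
\partial_s\lambda_j=\frac{2\lambda_j}{s}\Re\sum_{k\ne j}\bar\lambda_k\omega_k\bar\omega_j,\qquad j=\pm1.
\end{equation}
In particular, $\partial_s\lambda_j=O(s^{-1})$ for all three values of $j$.

Call a function of $s$ \emph{oscillatory} if it is a finite sum of terms $p\,\omega_k\bar\omega_j$, where $k\ne j$ and $p$ is a polynomial in $\lambda_{-1},\lambda_0,\lambda_1$ and their conjugates. Real and imaginary parts of oscillatory functions are oscillatory. Each term $h=p\,\omega_k\bar\omega_j$ is bounded and satisfies
\[
h=\frac{\partial_sh}{2i(k-j)}+O(s^{-1}).
\]
One integration by parts therefore shows that, for every oscillatory $h$, the following improper integrals converge and satisfy
\begin{equation}\label{osc}
\int_s^\infty\frac{h(t)}{t^n}\,dt=O(s^{-n}),\qquad n=1,2.
\end{equation}

\begin{lemma}\label{lem:avg}
There are numbers $\mu_j$ and $C_j\ne0$, independent of $s$, such that
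\begin{equation}\label{avg}
\lambda_j=\mu_j+O(s^{-1}),\qquad q_j=C_j\,e^{ijs}s^{\bar\mu_j-\bar\lambda}\big(1+O(s^{-1})\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dlam} and \eqref{qdef}, each $s\partial_s\lambda_j$ is oscillatory, so the first formula follows from \eqref{osc}. Equation \eqref{S} now reads
\[
\partial_s\ln q_j=ij+\frac{\bar\mu_j-\bar\lambda}{s}+\frac{h}{s}+O(s^{-2})
\]
with $h$ oscillatory. Another application of \eqref{osc} gives the second formula.
\end{proof}

Note that $\Re\mu_{\pm1}=0$ and $\sum_j\mu_j=\lambda$. The error terms in \eqref{avg} are already uniform. To compute $\mu_j$ and $C_j$ we may thus fix $\alpha,\beta,\gamma$, and we do so in the next two subsections.

\subsection{Global approximation}

Let $d(x)$ be the distance from $x$ to $\{-s,0,s\}$. For $d(x)>0$, define
\begin{equation}\label{U}
U(x)=Q(x)\,e^{-ix}\prod_k\big(2i(x-ks)\big)^{\bar\lambda_k}.
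\end{equation}

\begin{lemma}\label{lem:global}
For each $s$, $U(x)\to\kappa(\lambda)$ as $x\to+\infty$. If $s$ is large, $1\le r<s/2$, and $x_1,x_2$ lie in the same component of $\{d\ge r\}$, then $U(x_1)/U(x_2)=e^{O(1/r)}$, uniformly in $s,x_1,x_2$.
\end{lemma}

\begin{proof}
We have $|K(x,t)|\le|E(x)E(t)|/|x-t|$, so \eqref{Qdef} gives $Q(x)/E(x)\to1$ as $x\to+\infty$. The first claim follows from \eqref{Easy}.

By \eqref{X}, $U'/U=v\bar\omega$, where $v=\sum_k\bar\lambda_k\omega_k/(x-ks)$. Lemma \ref{lem:bound} and \eqref{X} give $v=O(d^{-1})$, $v'=O(d^{-2})$ and $\bar\omega'=(-2i+O(d^{-1}))\bar\omega$. Hence
\[
\frac{U'}{U}=\frac i2\,(v\bar\omega)'+O(d^{-2}),
\]
and the integral of the right-hand side from $x_1$ to $x_2$ is $O(1/r)$.
\end{proof}

\subsection{Local approximation at $0$ and $\pm s$}

\begin{lemma}\label{lem:local}
For each $j$ and each $y\in\mathbb{R}$, we have $Q(js+y)/q_j\to E_{\mu_j}(y)$ as $s\to+\infty$.
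\end{lemma}

\begin{proof}
By \eqref{X}, the smooth function $f(y)=Q(js+y)/q_j$ satisfies
\begin{equation}\label{fode}
f'=\frac{Af}{y}+(i+\varepsilon(y))f,\qquad f(0)=1,
\end{equation}
where $A$ is the real-linear map $z\mapsto\bar\lambda_j(\bar z-z)$, and $\varepsilon(y)=O(s^{-1})$ for bounded $y$. As $s\to+\infty$, the coefficients converge to those of \eqref{Eode} with $\mu=\mu_j$. The equation is regular for $y\ne0$, so it suffices to prove convergence on some interval $[-\delta,\delta]$.

The number $a=\Re\lambda_j\in\{0,\alpha\}$ does not depend on $s$, and $A^2=-2aA$. Since $a>-\frac12$, there is $\rho<1$ such that
\[
t^{-A}=I+A\int_t^1u^{2a-1}\,du=O(t^{-\rho}),\qquad 0<t\le1.
\]
Integrate $\partial_t\big[t^{-A}(f(ty)-1)\big]$ over $(0,1)$. As $A1=0$ and $f(ty)-1=O(t)$, \eqref{fode} gives
\[
f(y)=1+y\int_0^1t^{-A}\big[(i+\varepsilon(ty))f(ty)\big]\,dt.
\]
For a small fixed $\delta$ and all large $s$, the integral operator on the right has norm at most $\frac12$ on $C[-\delta,\delta]$. It converges in norm to the operator obtained in the same way from \eqref{Eode}. Hence $f\to E_{\mu_j}$ on $[-\delta,\delta]$.
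\end{proof}

\subsection{Proof of Theorem \ref{thm:Q}}

For fixed parameters and $y\ne0$, Lemmas \ref{lem:avg} and \ref{lem:local} give
\[
\lim_{s\to+\infty}U(js+y)=E_{\mu_j}(y)\,e^{-iy}(2iy)^{\bar\mu_j}\;C_j\prod_{k\ne j}\big(2i(j-k)\big)^{\bar\mu_k},
\]
because the powers of $s$ combine to $s^{\bar\mu_j-\bar\lambda_j}\to1$. By \eqref{Easy}, the right-hand side has the same limit
\[
u_j=\kappa(\mu_j)\,C_j\prod_{k\ne j}\big(2i(j-k)\big)^{\bar\mu_k}
\]
as $y\to+\infty$ and as $y\to-\infty$. Apply Lemma \ref{lem:global} to the endpoints of the intervals $[s+r,+\infty)$, $[r,s-r]$ and $[-s+r,-r]$. Letting first $s\to+\infty$ and then $r\to+\infty$, we find $\kappa(\lambda)=u_1=u_0=u_{-1}$. This determines $C_j$, and \eqref{avg} becomes the uniform formula
\begin{equation}\label{conn}
q_j=\frac{\kappa(\lambda)}{\kappa(\mu_j)}\,e^{ijs}\prod_{k\ne j}\big(2i(j-k)s\big)^{-\bar\mu_k}\,\big(1+O(s^{-1})\big).
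\end{equation}

Next we compute $\mu_j$. Let $j=\pm1$ and write $\mu_j=ij\nu$ with $\nu\ge0$. Since $\mu_{-j}$ is imaginary, the product in \eqref{conn} has modulus $|(2ijs)^{\bar\mu_j-\bar\lambda}|=e^{\pi\nu/2}|(2ijs)^{-\bar\lambda}|$. By \eqref{Kw}, it follows that $w(js)|q_j|^2\to e^{\pi\nu}|\Gamma(1+i\nu)|^2$. The definition \eqref{qdef} of $\lambda_j$ then yields
\[
\nu=\frac{\gamma}{2\pi}\,e^{\pi\nu}\,|\Gamma(1+i\nu)|^2.
\]
If $\gamma=0$, then $\nu=0$. Otherwise $\nu>0$, and $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh(\pi\nu)$ turns this equation into $\gamma=1-e^{-2\pi\nu}$. In both cases $\nu=c$. Thus
\begin{equation}\label{mu}
\mu_{\pm1}=\pm ic,\qquad \mu_0=\lambda,
\end{equation}
which proves \eqref{lamasy}. With these values, \eqref{conn} and \eqref{Easy} give, up to factors $1+O(s^{-1})$,
\[
\frac{q_{\pm1}}{E(\pm s)}=\Gamma(1\pm ic)(\pm4is)^{\mp ic}=e^{m_{\pm1}},\qquad q_0=(-2is)^{ic}(2is)^{-ic}=e^{m_0}.
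\]
This is \eqref{qasy}.

Finally, \eqref{BV} shows that $V$ is the sum of an oscillatory function and
\[
2\sum_j\sum_{k\ne j}\frac{j}{j-k}\,b_jb_k=2\sum_{j<k}b_jb_k=-2c^2+O(s^{-1}).
\]
By \eqref{Fs} and \eqref{lamasy}, $\partial_sF\to-4c$. Integrating $\partial_s^2F=V/s^2$ from $s$ to $+\infty$ and using \eqref{osc} with $n=2$, we obtain \eqref{Fasy}. \qed

\section{Proof of the main result}\label{sec:proof}

Integration of \eqref{Fasy} gives
\begin{equation}\label{Fexp}
F=-4cs+2c^2\ln(4s)+\mathcal{C}+O(s^{-1}),
\end{equation}
with a uniform error term and a number $\mathcal{C}=\mathcal{C}(\alpha,\beta,\gamma)$. To prove Theorem \ref{thm:main}, it only remains to evaluate $\mathcal{C}$.

Let $\ell_j=\ln(q_j/E(js))$, with the branch that is continuous in $\gamma$ and vanishes at $\gamma=0$. We take the same branch for $m_j$. Since \eqref{qasy} is uniform in $\gamma$, continuity gives $\ell_j=m_j+O(s^{-1})$, with no additional multiple of $2\pi i$.

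A crude bound on $\partial_\gamma\ell_j$ will suffice. The operator $K-K^2$ is nonnegative and has a continuous kernel, so $\|K(x,\cdot)\|^2\le K(x,x)$ for $x\in[-s,s]$. By \eqref{Eode}, $K(js,js)=\frac1\pi\Im(E'\bar E)(js)=O(|E(js)|^2)$, and this is $O(|q_j|^2)$ by \eqref{qasy}. Hence \eqref{dQ}, the Cauchy--Schwarz inequality and \eqref{norms} give
\begin{equation}\label{crude}
|\partial_\gamma\ell_j|\le\frac{K(js,js)^{1/2}\,\|T^{-2}E\|}{|q_j|}=O(s^{1/2}).
\end{equation}

Now integrate \eqref{action} in $\gamma$, starting from $\gamma=0$, where $F\equiv0$. By \eqref{lamasy} and \eqref{crude}, replacing $\lambda_j$ with $\mu_j$ costs $O(s^{-1/2})$. The functions $\mu_j$ in \eqref{mu} are smooth in $\gamma$ and independent of $s$. An integration by parts therefore shows that replacing $\ell_j$ with $m_j$ costs a further $O(s^{-1})$. With $\psi=\Gamma'/\Gamma$, we arrive at
\begin{align*}
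F-s\partial_sF&=2\Re\sum_j\int_0^\gamma\mu_j\,\partial_{\tilde\gamma}m_j\,d\tilde\gamma+O(s^{-1/2})\\
&=2\pi\alpha c+2c^2\ln(4s)-4\int_0^ct\,\Re\psi(1+it)\,dt+O(s^{-1/2}).
\end{align*}
Here the term $2\pi\alpha c$ comes from $j=0$, and the next two come from $j=\pm1$. By \eqref{Fexp} and \eqref{Fasy}, the left-hand side equals $2c^2\ln(4s)+\mathcal{C}-2c^2+O(s^{-1})$. Letting $s\to+\infty$, we obtain
\[
\mathcal{C}=2\pi\alpha c+4\int_0^ct\big(1-\Re\psi(1+it)\big)\,dt.
\]

The Barnes function satisfies $G(1)=1$ and $\frac{d}{dz}\ln G(1+z)=\frac12\ln(2\pi)-\frac12-z+z\psi(1+z)$; see \cite[Eq.~(5.17.4)]{NIST}. Consequently,
\[
\frac{d}{dt}\ln\big(G(1+it)G(1-it)\big)=2t\big(1-\Re\psi(1+it)\big),
\]
and so
\[
\mathcal{C}=2\pi\alpha c+2\ln\big(G(1+ic)G(1-ic)\big).
\]
Inserting this into \eqref{Fexp} and exponentiating gives \eqref{main}. \qed

\end{document}
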